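# Schur type functions of binomial type: Jack deformation, duality, and the quantum immanants of types B, C, D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh proved expansion formulas and Cauchy identities for the Schur type functions of a sequence of binomial type, and noticed an unexplained duality. We extend these results to every Sheffer sequence and every Jack parameter, and show that the duality comes from an identity between the functions themselves. We also give an immanant-type trace formula for the Okounkov–Olshanski central elements $\mathbb T_\mu$ of $U(\mathfrak o_N)$ and $U(\mathfrak{sp}_N)$, for all $\mu$ and all $N$. Itoh's theorem on these elements covers one column or one row.

## 1. Previous results

Call $\rho=(A,f)$ a *pair* if $A\in1+z\mathbb C[[z]]$ and $f\in z+z^2\mathbb C[[z]]$. Its Sheffer sequence is defined by
$$\sum_n q_n^\rho(x)z^n/n!=A(z)e^{xf(z)}.$$
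The pair $(1,f)$ gives a sequence $q_n$ of binomial type, and $(f',f)$ gives $q_n^*=q_{n+1}/x$. Itoh [I] studies
$$s_\lambda=\det\big(q_{\lambda_i+N-i}(x_j)\big)/\Delta(x),\qquad s^*_\lambda=\det\big(q^*_{\lambda_i+N-i}(x_j)\big)/\Delta(x),$$
where $\Delta$ is the Vandermonde determinant.

**Expansions and duality.** His main results are expansions under $x_i\mapsto x_i+u$ (Theorems 3.1 and 4.1–4.4), a symmetry of their coefficients (Theorem 3.3), and two Cauchy identities (Theorems 6.1 and 6.2). He observes a "mysterious duality" $s\leftrightarrow s^*$, $\lambda\leftrightarrow\lambda'$ among these formulas. He also remarks that an infinite-variable version does not seem easy to obtain.

Determinantal identities are known for more general polynomial sequences [SV, G]. For a general Jack parameter, the closest results I know concern special $f$:

- For $f=z$ there are the binomial formula [OO1] and Shibukawa's Appell-type polynomials [Sh].
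- For linear or fractional linear $f$ there are the Hermite and Laguerre polynomials of Lassalle and Macdonald [BF1]. Desrosiers and Hallnäs [DH] constructed their infinite-variable versions and proved their dualities.
- The shifted Jack polynomials [OO1] deform the case $f=\log(1+z)$, by a construction different from ours.

**Central elements.** Itoh's Theorem 8.6 expresses $\mathbb T_{(1^k)}\in U(\mathfrak o_N)$ by column determinants and $\mathbb T_{(k)}\in U(\mathfrak{sp}_N)$ by column permanents. He leaves open a determinant-type formula for general $\mu$.

Okounkov and Olshanski [OO2] describe $\mathbb T_\mu$ through a "special symmetrization" map. They pose the problem of extending the explicit results of Molev and Nazarov [MN] to arbitrary $\mu$. Iorgov, Molev and Ragoucy [IMR] give trace formulas for both rows and columns, and state that the construction of quantum immanant-type bases remains open. See [MNR] for a recent orthosymplectic extension. For general shapes, Nazarov [N] constructs other central elements and finds their leading terms, and Kawata and Noumi [KN] use Jacobi–Trudi determinants in the one-column elements.

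## 2. New results

### 2.1 Jack–Sheffer functions

Fix $\theta>0$. Let $P_\lambda$, $Q_\lambda=b_\lambda P_\lambda$ and $P_{\lambda/\mu}$ be the Jack functions with Macdonald's parameter $\alpha=1/\theta$. A bar marks an object formed with $1/\theta$ in place of $\theta$. Put
$$[t]_{\lambda/\mu}=\prod_{(i,j)\in\lambda/\mu}\big(t+j-1-\theta(i-1)\big).$$

As in [SV, DH], adjoin an indeterminate $p_0$ to the ring $\Lambda=\mathbb C[p_1,p_2,\dots]$ of symmetric functions. "In $N$ variables" means $p_r=\sum_{i\le N}x_i^r$ for all $r\ge0$. The translation $x\mapsto x+u$ acts on $\Lambda[p_0]$ by $p_r\mapsto\sum_j\binom rj u^{r-j}p_j$.

For a pair $\rho$, define an operator on symmetric power series in $N$ variables:
$$U_\rho\phi=\prod_iA(z_i)\prod_{i<j}\Big(\frac{f(z_i)-f(z_j)}{z_i-z_j}\Big)^{\theta}\phi\big(f(z_1),\dots,f(z_N)\big).$$
Write $\log A-\frac\theta2\log f'=\sum\eta_rz^r$ and $\log\frac{f(z)-f(w)}{z-w}=\sum\gamma_{rs}z^rw^s$. The factor multiplying $\phi$ is then
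$$\exp\Big(\sum_{r\ge1}\eta_rp_r+\frac\theta2\sum_{r,s\ge0}\gamma_{rs}p_rp_s\Big).\tag{1}$$
So $U_\rho$ is defined on the completion of $\Lambda[p_0]$. Write $U_\rho Q_\mu=\sum_\lambda u_{\lambda\mu}Q_\lambda$ with $u_{\lambda\mu}\in\mathbb C[p_0]$, and set
$$S^\rho_\lambda=\sum_{\mu\subseteq\lambda}[\theta p_0]_{\lambda/\mu}\,u_{\lambda\mu}\,P_\mu\ \in\Lambda[p_0].\tag{2}$$
In §3.1 we extend $S^\rho_\nu$, in $N$ variables, to indices $\nu=\kappa+(c^N)$ with $\kappa$ a partition and $c\in\mathbb C$.

**Theorem 1.** Let $\rho=(A,f)$ be any pair. For $\theta=1$, in $N$ variables, $S^\rho_\nu=\det(q^\rho_{\nu_i+N-i}(x_j))/\Delta(x)$. For every $\theta>0$ the following hold.

**(a) Expansion.** Let $(B,f)$ be another pair and put $C=e^{uf}A/B$. Then
$$S_\lambda^{(A,f)}(x+u)=\sum_{\mu\subseteq\lambda}[\theta p_0]_{\lambda/\mu}\,P_{\lambda/\mu}[C]\;S_\mu^{(B,f)}(x),$$
where $[C]$ is the specialization given by $\theta\sum_{r\ge1} p_rz^r/r=\log C(z)$.

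**(b) Duality.** Let $\Omega$ be the automorphism $p_r\mapsto(-\theta)^{r-1}p_r$, $r\ge0$, of $\Lambda[p_0]$. Then
$$\Omega S^\rho_\lambda=\theta^{|\lambda|}b_\lambda^{-1}\,\bar S^{\rho^\vee}_{\lambda'},\qquad \rho^\vee=\big(A^{-1/\theta}(f')^{(1+1/\theta)/2},\,f\big).$$

**(c) Dual Cauchy identity.** For $x=(x_1,\dots,x_M)$ and $y=(y_1,\dots,y_N)$,
$$\prod_{i,j}(y_j-x_i)=\sum_{\lambda\subseteq(N^M)}(-1)^{|\lambda|}S^\rho_\lambda(x)\,\bar S^{\rho^\dagger}_{\lambda^\dagger}(y).$$
Here $\lambda^\dagger_j=M-\lambda'_{N+1-j}$, and
$$\rho^\dagger=\big(\tilde A(\theta z),\,f(\theta z)/\theta\big),\qquad \tilde A=A^{1/\theta}\,(z^2f'/f^2)^{(1-1/\theta)/2}.$$

**(d) Cauchy identity.** As series in descending degree in $y$,
$$\prod_{i,j}(y_j+x_i)^{-\theta}=\sum_{\ell(\lambda)\le\min(M,N)}(-1)^{|\lambda|}b_\lambda\,S^\rho_\lambda(x)\,S^{\rho^\ddagger}_{\lambda^\ddagger}(y).$$
Here $\lambda^\ddagger_j=-M\theta-\lambda_{N+1-j}$ and $\rho^\ddagger=\big(A^{-1}f'\,(f/z)^{\theta-1},\,f\big)$.

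Itoh's expansions and Cauchy identities are the case $\theta=1$, $A,B\in\{1,f'\}$ of (a), (c) and (d). For $\theta=1$, the map $\Omega$ is the usual involution $\omega$ combined with $p_0\mapsto-p_0$, and (b) becomes
$$\Omega\,s_\lambda=s^*_{\lambda'}.$$
This identity explains his duality. Since this $\Omega$ interchanges the translations by $u$ and $-u$, it turns each expansion into its dual. For example, it interchanges his Theorems 4.1 and 4.2.

### 2.2 Quantum immanants

Let $V=\mathbb C^N$ carry a nondegenerate symmetric or alternating form, with isometry group $G$ and Lie algebra $\mathfrak g$. Put $n=\lfloor N/2\rfloor$, and let $\varepsilon=0,\frac12,1$ for $\mathfrak o_{2n},\mathfrak o_{2n+1},\mathfrak{sp}_{2n}$ respectively. For a highest weight $\lambda$ put $l_i=\lambda_i+n-i+\varepsilon$.

For $\ell(\mu)\le n$, the element $\mathbb T_\mu\in U(\mathfrak g)^G$ is determined by its eigenvalues [OO2, §2]:
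$$t^*_\mu(\lambda)=\frac{\det\big[(l_j^2|\varepsilon)^{\mu_i+n-i}\big]}{\det\big[(l_j^2|\varepsilon)^{n-i}\big]},\qquad (y|\varepsilon)^k=\prod_{r=0}^{k-1}\big(y-(r+\varepsilon)^2\big).$$

Let $Y^\sharp$ be the adjoint of $Y\in\operatorname{End}V$, and let $\pi(Y)=(Y-Y^\sharp)/2$ be the projection onto $\mathfrak g$. Form the matrix of generators
$$F=\sum_{i,j} e_{ji}\otimes F_{ij}\in\operatorname{End}V\otimes U(\mathfrak g),\qquad F_{ij}=e_{ij}-e_{ij}^\sharp.$$
Thus $\operatorname{tr}(YF)=2\pi(Y)\in\mathfrak g\subset U(\mathfrak g)$.

The group $\mathfrak S_m$ acts on $V^{\otimes m}$. Let $F_a$ be $F$ in the $a$th factor, and put
$$K_a=\sum_{b>a}(a\,b)-\sum_{b<a}(a\,b).$$
For $\nu\vdash m$ with irreducible character $\chi^\nu$, define
$$\operatorname{Imm}_\nu=\frac1{m!}\sum_{w\in\mathfrak S_m}\chi^\nu(w)\operatorname{tr}\Big[\pi^{\otimes m}(w)\,(F_1+K_1)(F_2+K_2)\cdots(F_m+K_m)\Big].$$
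Here $\pi^{\otimes m}(w)$ is $2^{-m}$ times the signed sum of the partial transposes of $w$, an explicit element of the Brauer algebra.

**Theorem 2.** Let $\mu=(\alpha_1,\dots,\alpha_d\,|\,\beta_1,\dots,\beta_d)$ in Frobenius notation, with $\ell(\mu)\le n$. Define two partitions of $2|\mu|$ by $\mu^+=(2\alpha_i+1\,|\,2\beta_i)$ and $\mu^-=(2\alpha_i\,|\,2\beta_i+1)$. Then, in all three types,
$$\mathbb T_\mu=(-1)^{\sum\beta_i}\operatorname{Imm}_{\mu^+}=(-1)^{d+\sum\beta_i}\operatorname{Imm}_{\mu^-}.$$
Moreover, let $s,s^*$ be Itoh's functions for the central difference, that is, for $f=2\operatorname{arcsinh}(z/2)$. Let $\mathbf l=(\pm l_1,\dots,\pm l_n)$, with an extra $0$ if $N$ is odd. For $\mathfrak o_N$ the eigenvalue of $\operatorname{Imm}_{\mu^-}$ is $s_{\mu^-}(\mathbf l)$. For $\mathfrak{sp}_N$ the eigenvalue of $\operatorname{Imm}_{\mu^+}$ is $s^*_{\mu^+}(\mathbf l)$.

For comparison, Okounkov's quantum immanant [O] for $\mathfrak{gl}_N$ can be written as
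$$\frac1{k!}\sum_w\chi^\mu(w)\operatorname{tr}\big[w\,(E_1-J_1)\cdots(E_k-J_k)\big],\qquad J_a=\sum_{b<a}(a\,b).$$
There the $J_a$ can be replaced by the contents of a tableau. I do not claim a version of Theorem 2 with scalar shifts, or an accompanying Capelli identity. The new ingredient is (11) below, which factors the special symmetrization of [OO2] into linear factors.

## 3. Proof of Theorem 1

We use the following standard facts. For (J1)–(J4) see [M, Ch. VI].

**(J1)** $\sum_\lambda P_{\lambda/\mu}(x)Q_\lambda(z)=Q_\mu(z)\prod(1-x_iz_j)^{-\theta}$, and $\sum_\lambda P_\lambda(x)\bar P_{\lambda'}(y)=\prod(1+x_iy_j)$.

**(J2)** The automorphism $\varpi:p_r\mapsto-p_r/\theta$ sends $P_\lambda$ to $(-1)^{|\lambda|}\bar Q_{\lambda'}$, and $\bar b_{\lambda'}=1/b_\lambda$.

**(J3)** The product $p_1P_\mu$ involves only $P_\lambda$ with $\lambda\supset\mu$.

**(J4)** In $N$ variables put $P_{\kappa+(c^N)}=(x_1\cdots x_N)^cP_\kappa$. Then $P_\nu(1/x)=P_{(-\nu_N,\dots,-\nu_1)}(x)$. The operator
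$$H=\frac12\sum_i x_i^2\partial_i^2+\theta\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\partial_i$$
acts on $P_\nu$ by the scalar $\sum_i\big(\binom{\nu_i}2+\theta(N-i)\nu_i\big)$. (Complex $c$ follows from integer $c$ by polynomiality.)

**(J5)** In $N$ variables, the kernel
$$\mathcal B(x,z)={}_0\mathcal F_0(x;z)=\sum_{\ell(\lambda)\le N}\frac{P_\lambda(x)Q_\lambda(z)}{[N\theta]_\lambda}$$
satisfies $\mathcal B(x+u,z)=e^{up_1(z)}\mathcal B(x,z)$ [BF2, (3.50)].

### 3.1 Reduction to two operators

For $\theta\ne1$ Itoh's determinants are not available. Instead we express everything through $H$ and $D=\sum\partial_i$. Taking commutators of these two operators is a familiar device; see [BF1, DH].

Pairs act on $\mathbb C[[z]]$ by $\phi\mapsto A\cdot(\phi\circ f)$ and form a pro-unipotent group, the normalized Riordan group. So each pair can be written uniquely as
$$\rho=\exp\sum_{k\ge1}(v_kz^{k+1}\partial+a_kz^k).$$
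Call $(v_k,a_k)$ its *coordinates*. By the chain rule, the following two maps are group endomorphisms. Differentiating at the identity gives their effect on coordinates:
$$\begin{aligned}(A,f)&\mapsto\big(A^a(f')^b(f/z)^c,\,f\big):& (v_k,a_k)&\mapsto\big(v_k,\ aa_k+(b(k+1)+c)v_k\big),\\ (A,f)&\mapsto\big(A(\theta z),\,f(\theta z)/\theta\big):& (v_k,a_k)&\mapsto(\theta^kv_k,\ \theta^ka_k).\end{aligned}\tag{3}$$

The chain rule for difference quotients shows that $\rho\mapsto U_\rho$ is a representation. Differentiating it gives
$$U_\rho=\exp\sum_k(v_kL_k+a_kp_k),\qquad L_k=\sum_iz_i^{k+1}\partial_i+\theta\sum_{i<j}\frac{z_i^{k+1}-z_j^{k+1}}{z_i-z_j}.$$
Direct calculation gives
$$[H,p_k]=k\big(L_k+\tfrac{k-1}2p_k\big),\qquad [L_1,p_k]=kp_{k+1}.\tag{4}$$
Thus all $L_k$ and $p_k$ lie in the algebra generated by $H$ and $p_1$.

By (J3) and (J4), if $\mu\not\subseteq\lambda$ then $u_{\lambda\mu}$ vanishes at $p_0=N$ for all large $N$. It therefore vanishes identically. So (2) is equivalent to the identities
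$$U_{\rho}^{z}\,\mathcal B(x,z)=\sum_{\ell(\lambda)\le N}\frac{S^\rho_\lambda(x)Q_\lambda(z)}{[N\theta]_\lambda}\qquad(N\ge1).\tag{5}$$
A superscript on an operator indicates the variables on which it acts.

Define differential operators, homogeneous of degree $-k$, by
$$D_1=D,\qquad R_k=\tfrac1k[D_k,H],\qquad D_{k+1}=\tfrac1k[D_k,R_1].\tag{6}$$
We have $H^x\mathcal B=H^z\mathcal B$ and $D^x\mathcal B=p_1(z)\mathcal B$. Moving operators from $x$ to $z$ reverses products, so (4) and induction give
$$D_k^x\mathcal B=p_k(z)\mathcal B,\qquad \big(R_k-\tfrac{k-1}2D_k\big)^x\mathcal B=L_k^z\mathcal B.$$
In particular, the $D_k$ commute on symmetric polynomials. By (5),
$$S^\rho_\lambda=W_\rho P_\lambda,\qquad W_\rho=\exp\sum_k\Big(v_k\big(R_k-\tfrac{k-1}2D_k\big)+a_kD_k\Big).\tag{7}$$
For general $\nu=\kappa+(c^N)$ we define $S^\rho_\nu=W_\rho P_\nu$. This is a series of homogeneous terms of descending degree.

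**The case $\theta=1$.** Here $\Delta H\Delta^{-1}=\frac12\sum x_i^2\partial_i^2+\text{const}$ and $\Delta D\Delta^{-1}=D$. So $\Delta W_\rho\Delta^{-1}$ is the tensor power of the one-variable operator $W_\rho$. This gives the determinant formula, with $q_n^\rho=W_\rho x^n$. For $n\ge0$ these are the Sheffer polynomials, since $\mathcal B=e^{xz}$ in one variable.

The identities $f^{-1}(\partial)W_\rho=W_\rho\partial$ and $W_{(1,f)}\,x=x\,W_{(f',f)}$, where $f^{-1}$ is the compositional inverse, hold on $x^n$ for $n\ge0$. By polynomiality in $n$ they hold for all $n$. Hence for $n<0$ we obtain Itoh's extension [I, §1.3].

### 3.2 Proof of (a)

By (J5),
$$U^z_{(A,f)}\mathcal B(x+u,z)=\prod_iC(z_i)\cdot U^z_{(B,f)}\mathcal B(x,z).$$
By (J1), $\prod_i C(z_i)\,Q_\mu(z)=\sum_\lambda P_{\lambda/\mu}[C]\,Q_\lambda(z)$. Comparing coefficients of $Q_\lambda(z)$ by means of (5) proves (a) in $N$ variables for every $N\ge\ell(\lambda)$. Hence it holds in $\Lambda[p_0]$. ∎

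In operator form, (a) says $e^{uD}W_{(A,f)}=W_{(B,f)}W_{(C,z)}$. By polynomiality in $c$, this identity holds on every $P_{\kappa+(c^N)}$. It therefore also gives the expansions for negative indices.

### 3.3 Proof of (b)

Extend $\varpi$ by $p_0\mapsto-p_0/\theta$. It commutes with substitution of $f$, because substitution sends each power sum to a linear combination of power sums. In (1), it replaces $\eta_r$ by $-\eta_r/\theta$ and $\theta/2$ by $1/(2\theta)$. The first component $A^\vee$ of $\rho^\vee$ satisfies
$$\log A^\vee-\tfrac1{2\theta}\log f'=-\tfrac1\theta\big(\log A-\tfrac\theta2\log f'\big).$$
Hence $\varpi U_\rho=\bar U_{\rho^\vee}\varpi$.

Apply this to $Q_\mu$ and use (J2). Since $\Omega$ and $\varpi$ agree on $p_0$, we get
$$\Omega u_{\lambda\mu}=(-1)^{|\lambda/\mu|}\,\frac{b_\mu}{b_\lambda}\,\bar u_{\lambda'\mu'},$$
where $\bar u$ is formed with $\rho^\vee$. From (J2) and the definitions we also have
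$$\Omega P_\mu=\theta^{|\mu|}b_\mu^{-1}\bar P_{\mu'},\qquad \Omega[\theta p_0]_{\lambda/\mu}=(-\theta)^{|\lambda/\mu|}\,\overline{[p_0/\theta]}_{\lambda'/\mu'}.$$
Substituting these three formulas in (2) proves (b). ∎

### 3.4 Proof of (c) and (d)

Suppose $\mathbf D\Pi=0$ and $\Pi$ is an eigenvector of $\mathbf H$. Form $\mathbf D_k,\mathbf R_k$ from $\mathbf D,\mathbf H$ by (6). By induction, all of them annihilate $\Pi$. We apply this observation twice.

Note that adding a box $(i,j)$ to $\lambda$ raises the eigenvalue of $H^x$ on $P_\lambda(x_1,\dots,x_M)$ by
$$\delta=j-1+\theta(M-i).$$

**(c)** By (J1) and (J4),
$$\Pi:=\prod(y_j-x_i)=\sum_\lambda(-1)^{|\lambda|}P_\lambda(x)\bar P_{\lambda^\dagger}(y).$$
Adding $(i,j)$ lowers $\lambda^\dagger_{N+1-j}$ to $M-i$. This lowers the eigenvalue of $\bar H^y$ by $M-i+(j-1)/\theta=\delta/\theta$.

We may therefore take $\mathbf H=H^x+\theta\bar H^y$ and $\mathbf D=D^x+D^y$. Then
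$$\mathbf D_k=D_k^x+\theta^{k-1}\bar D_k^y,\qquad \mathbf R_k=R_k^x+\theta^k\bar R_k^y.$$
So $\Pi$ is annihilated by
$$\sum_k\Big(v_k\big(\mathbf R_k-\tfrac{k-1}2\mathbf D_k\big)+a_k\mathbf D_k\Big)=\log W^x_\rho+\log\bar W^y_{\tilde\rho},$$
where $\tilde\rho$ has coordinates
$$\tilde v_k=\theta^kv_k,\qquad \tilde a_k=\theta^k\Big(\frac{a_k}\theta+\frac{k-1}2\Big(1-\frac1\theta\Big)v_k\Big).$$
By (3), $\tilde\rho=\rho^\dagger$. Exponentiating gives $\Pi=W^x_\rho\bar W^y_{\rho^\dagger}\Pi$, which is (c) by (7).

**(d)** Similarly,
$$\Pi:=\prod(y_j+x_i)^{-\theta}=\sum_\lambda(-1)^{|\lambda|}b_\lambda P_\lambda(x)P_{\lambda^\ddagger}(y).$$
Adding $(i,j)$ lowers $\lambda^\ddagger_{N+1-i}$ to $-M\theta-j$. This raises the eigenvalue of $H^y$ by $\delta+1+\theta$.

Let $\mathcal E=\sum x_i\partial_i$. Take $\mathbf H=H^x+(1+\theta)\mathcal E^x-H^y$ and $\mathbf D=D^x-D^y$. Since $[D_k,\mathcal E]=kD_k$ and the $D_k^x$ commute,
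$$\mathbf D_k=D_k^x-D_k^y,\qquad \mathbf R_k=R_k^x+(1+\theta)D_k^x+R_k^y.$$
So $\Pi$ is annihilated by
$$\sum_k\Big(v_k\big(\mathbf R_k-(1+\theta+\tfrac{k-1}2)\mathbf D_k\big)+a_k\mathbf D_k\Big)=\log W_\rho^x+\log W^y_{\tilde\rho},$$
where $\tilde v_k=v_k$ and $\tilde a_k=-a_k+(k+\theta)v_k$. By (3), $\tilde\rho=\rho^\ddagger$.

Hence $\Pi=W^x_\rho W^y_{\rho^\ddagger}\Pi$, which is (d). All the sums are legitimate, because only finitely many terms contribute to any given degree in $y$. ∎

## 4. Proof of Theorem 2

From now on $f(z)=2\operatorname{arcsinh}(z/2)$. For this $f$ one has [I, §1.6]
$$q^*_m(y)=\prod_{a=1}^m\Big(y+\frac{m+1}2-a\Big),\qquad \sum_m q_m^*(y)\frac{z^m}{m!}=f'(z)e^{yf(z)}.\tag{8}$$
Series in a matrix $X$ are formal, graded by degree in $X$.

### 4.1 A product formula

**Lemma.** Let $\mathcal A$ be an associative algebra, $X\in\operatorname{End}V$, and $Z\in\operatorname{End}V\otimes\mathcal A$. Suppose the elements $\operatorname{tr}(X^rZ)\in\mathcal A$, $r\ge1$, commute with each other. Then
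$$\sum_{m\ge0}\frac1{m!}\operatorname{tr}\Big[X^{\otimes m}\big(Z_1+\tfrac12K_1\big)\cdots\big(Z_m+\tfrac12K_m\big)\Big]=\Psi(X)\exp\operatorname{tr}\big(f(X)Z\big).\tag{9}$$
If $x_1,\dots,x_N$ are the eigenvalues of $X$ and $h_i=e^{f(x_i)/2}$, then
$$\Psi(X)=\prod_{i,j=1}^N\frac{h_i+h_j}{1+h_ih_j}.\tag{10}$$

*Proof of (9).* Expand the product. Its terms correspond to maps $\varphi$ from $\{1,\dots,m\}$ to itself. From the $a$th factor we take $Z_a$ if $\varphi(a)=a$, and $\frac12\operatorname{sgn}(\varphi(a)-a)\,(a\ \varphi(a))$ otherwise.

Each connected component of the graph of $\varphi$ contains at most one fixed point, and the trace is a product over the components.

- A component without a fixed point contributes a scalar independent of $Z$.
- A component with $r$ vertices and a fixed point is a tree. The product of the transpositions along the edges of a tree, in any order, is an $r$-cycle. The trace is cyclic and $X^{\otimes r}$ commutes with permutations. So this component contributes $\pm2^{1-r}\operatorname{tr}(X^rZ)$.

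These contributions commute. Each is unchanged by an order-preserving relabelling of its vertices. By the exponential formula, the left side of (9) therefore equals $\Psi(X)\exp\operatorname{tr}(g(X)Z)$. Here $\Psi$ denotes its value at $Z=0$, and $g$ is a power series independent of $N$, $X$ and $Z$.

Take $N=1$ and $Z=y$ a scalar. Then $\frac12K_a=\frac{m+1}2-a$, so (8) gives $g=f$.

*Proof of (10).* Let $\Psi_m$ be the part of $\Psi$ of degree $m$. In $\Psi_{m+1}$, number the tensor factors $0,1,\dots,m$ and separate factor $0$:
$$(m+1)\Psi_{m+1}=\frac1{m!}\operatorname{tr}\Big[X_0X_1\cdots X_m\cdot\frac12\sum_{b=1}^m(0\,b)\cdot\prod_{a=1}^m\Big(-\tfrac12(0\,a)+\tfrac12K_a\Big)\Big].$$
Here $K_a$ involves only the factors $1,\dots,m$. Writing $\partial_Y$ for the derivative in the direction $Y$, we have
$$X_0X_1\cdots X_m\sum_b(0\,b)=\sum_{i,j}Xe_{ij}\otimes\partial_{Xe_{ji}}\big(X^{\otimes m}\big).$$

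Apply (9) with $\mathcal A$ the copy of $\operatorname{End}V$ in position $0$, and with $Z_a=-\frac12(0\,a)$. Then $\operatorname{tr}(X^rZ)=-\frac12X^r$, so the hypothesis holds for every $X$. With $\psi=e^{-f/2}$, summing over $m$ gives
$$\sum_m m\Psi_m=\frac12\sum_{i,j}\operatorname{tr}\Big(Xe_{ij}\;\partial_{Xe_{ji}}\big[\Psi(X)\psi(X)\big]\Big).$$

Since $\Psi$ is invariant under conjugation, it suffices to evaluate it at $X=\operatorname{diag}(x_i)$. At such a point,
$$\partial_{e_{ji}}\Psi=\delta_{ij}\frac{\partial\Psi}{\partial x_i},\qquad \partial_{e_{ji}}\psi(X)=\frac{\psi(x_i)-\psi(x_j)}{x_i-x_j}\,e_{ji}=-\frac{e_{ji}}{1+h_ih_j}.$$
We used $x_i=h_i-h_i^{-1}$ and $\psi(x_i)=h_i^{-1}$. The last expression is also valid for $i=j$. Thus
$$\sum_i x_i\Big(1-\frac{x_i}{2h_i}\Big)\frac{\partial\log\Psi}{\partial x_i}=-\frac12\sum_{i,j}\frac{x_ix_j}{1+h_ih_j}.$$
Since $2-x_i/h_i=1+h_i^{-2}=dx_i/dh_i$, this is
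$$\sum_ix_i\frac{\partial\log\Psi}{\partial h_i}=-\sum_{i,j}\frac{x_ix_j}{1+h_ih_j}.$$

The operator on the left is twice the Euler operator plus terms that raise the degree in $x$. So the equation has at most one solution with $\Psi(0)=1$. The product (10) is a solution, because
$$\frac{x_i+x_j}{h_i+h_j}-\frac{x_ih_j+x_jh_i}{1+h_ih_j}=-\frac{x_ix_j}{1+h_ih_j}.\qquad∎$$

Now let $X\in\mathfrak g$ and $Z=F/2$. The element $\operatorname{tr}(X^rZ)=\pi(X^r)$ is the matrix $X^r\in\mathfrak g$ for odd $r$, and is $0$ for even $r$. These elements commute in $U(\mathfrak g)$.

The spectrum of $X$ is invariant under $x\mapsto-x$, that is, under $h\mapsto h^{-1}$. Making this replacement in the first argument inverts each factor of (10). Hence $\Psi(X)=\Psi(X)^{-1}$, and so $\Psi(X)=1$. Since $f$ is odd, (9) becomes
$$\sum_{m\ge0}\frac{\tau^m}{2^m\,m!}\operatorname{tr}\big[X^{\otimes m}(F_1+K_1)\cdots(F_m+K_m)\big]=\exp f(\tau X)\qquad(X\in\mathfrak g).\tag{11}$$
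Here $f(\tau X)\in\mathfrak g[[\tau]]$ is computed with matrix powers, and the exponential is taken in $U(\mathfrak g)[[\tau]]$.

### 4.2 Identification with $\mathbb T_\mu$

Write $\mathsf s_\kappa$ for the ordinary Schur function. Let $\chi_\lambda$ be the irreducible character of highest weight $\lambda$. In type D, take instead the sum of the characters with last coordinates $\pm\lambda_n$.

We use the binomial formula [OO2, Theorem 1.2]. If $X\in\mathfrak g$ has eigenvalues $\pm x_1,\dots,\pm x_n$, together with $0$ for odd $N$, it says that
$$\frac{\chi_\lambda(\exp f(\tau X))}{\chi_\lambda(1)}=\sum_{\ell(\kappa)\le n}\tau^{2|\kappa|}\,\frac{t^*_\kappa(\lambda)\,\mathsf s_\kappa(x_1^2,\dots,x_n^2)}{c_\kappa},\tag{12}$$
with nonzero constants $c_\kappa$ independent of $\lambda$ and $X$.

Let $\nu=\mu^\pm$ and $m=2|\mu|$. The tensor
$$\Theta=\frac1{m!}\sum_w\chi^\nu(w)\,\pi^{\otimes m}(w)\in\mathfrak g^{\otimes m}$$
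is $G$-invariant, so $\operatorname{Imm}_\nu\in U(\mathfrak g)^G$. It is also a symmetric tensor, because $\chi^\nu$ is a class function. Hence it is a finite sum $\Theta=\sum_j\xi_jX_j^{\otimes m}$ with $\xi_j\in\mathbb C$ and $X_j\in\mathfrak g$. By (11),
$$\operatorname{Imm}_\nu=2^mm!\sum_j\xi_j\,[\tau^m]\exp f(\tau X_j).$$

Take normalized traces and use (12). It follows that the eigenvalue of $\operatorname{Imm}_\nu$ is a linear combination of those $t^*_\kappa(\lambda)$ for which $|\kappa|=|\mu|$. Their top-degree parts $\mathsf s_\kappa(\lambda_1^2,\dots,\lambda_n^2)$ are linearly independent. So it remains to compute the part of degree $m$ of the eigenvalue.

The projection $\pi$ is self-adjoint for the trace form and fixes $F$. By Frobenius' formula, the symbol of $\operatorname{Imm}_\nu$ in $S^m(\mathfrak g)$ is
$$\frac1{m!}\sum_w\chi^\nu(w)\operatorname{tr}(wF^{\otimes m})=\mathsf s_\nu(F).$$
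Restricting to a Cartan subalgebra shows that the required part is $\mathsf s_\nu(\lambda,-\lambda)$.

The generating function of the hook Schur functions is
$$1+(t+u)\sum_{a,b\ge0}\mathsf s_{(a|b)}(x)\,t^au^b=\prod_i\frac{1+x_iu}{1-x_it}.$$
At $x=(\lambda,-\lambda)$ the right side is $\prod_i(1-\lambda_i^2u^2)/(1-\lambda_i^2t^2)$. Expanding this by the same formula, in the variables $\lambda_i^2$, gives
$$\sum_{a,b}\mathsf s_{(a|b)}(\lambda,-\lambda)\,t^au^b=(t-u)\sum_{a,b}(-1)^b\,\mathsf s_{(a|b)}(\lambda^2)\,t^{2a}u^{2b}.$$
Therefore
$$\mathsf s_{(2a+1|2b)}(\lambda,-\lambda)=-\mathsf s_{(2a|2b+1)}(\lambda,-\lambda)=(-1)^b\mathsf s_{(a|b)}(\lambda^2).$$
Giambelli's formula now yields the following case of Littlewood's 2-quotient factorization:
$$\mathsf s_{\mu^+}(\lambda,-\lambda)=(-1)^{d}\,\mathsf s_{\mu^-}(\lambda,-\lambda)=(-1)^{\sum\beta_i}\,\mathsf s_\mu(\lambda^2).$$
This proves the formula for $\mathbb T_\mu$.

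### 4.3 The eigenvalues as Itoh's functions

Take $\nu=\mu^-$ and the polynomials $q_j$ in the orthogonal case. Take $\nu=\mu^+$ and the polynomials $q^*_j$ in the symplectic case. By (8), the $j$th polynomial has the parity of $j$.

In Itoh's determinant at $\mathbf l$, add and subtract the columns belonging to $l_j$ and $-l_j$. The determinant becomes $\pm2^n$ times the product of an even block and an odd block. The same holds for the denominator, which is the determinant for the empty partition.

For a partition with Frobenius coordinates $(a_i|b_i)$, the row indices are obtained from $\{0,\dots,N-1\}$ by replacing each $N-1-b_i$ by $N+a_i$. Put $e=0$ for $\mathfrak o_{2n}$ and $e=1$ otherwise. For our $\nu$, each index $2(n-1-\beta_i)+e$ is replaced by $2(n+\alpha_i)+e$.

So the block of parity $1-e$ is unchanged and cancels against the denominator. The block of parity $e$ has indices $2(\mu_i+n-i)+e$. By (8), in each of the three types the polynomial of index $2k+e$ is $x^e(x^2|\varepsilon)^k$.

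Itoh's function therefore equals $\pm t^*_\mu(\lambda)$. Its top-degree part is $\mathsf s_\nu(\lambda,-\lambda)$, the same as that of the eigenvalue of $\operatorname{Imm}_\nu$. Hence the two are equal. ∎
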